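\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Sharp Order of the Nullhomotopy Radius under Nonnegative Ricci Curvature and Small Ray Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$, $n\ge3$, be a complete open manifold of nonnegative Ricci curvature whose ray density at $p$ is asymptotically less than $sr$, where $s\le 1/(2n)$. We show that for large $r$ the fundamental group of $M$ is generated by loops in $\overline{B_p(r)}$, and that all relations among these loops hold in the ball of radius $(1+C_ns^{2(n-1)/(n-2)})r$. This improves a theorem of Wylie, in which the factor is at least $1+2s$ and the range of $s$ is smaller. For every $n\geq 6$ we construct simply connected manifolds of positive Ricci curvature showing that the exponent $2(n-1)/(n-2)$ is optimal.
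\end{abstract}

\section{Introduction}

An open manifold of nonnegative sectional curvature retracts onto a compact soul \cite{CG}, so all of its topology can be seen in one ball. Under nonnegative Ricci curvature this fails even for the fundamental group. Milnor's conjecture \cite{Mil} that $\pi_1(M)$ is finitely generated was disproved by Bru\`e, Naber and Semola \cite{BNS}, and counterexamples in dimensions four and five were recently given by Wu and Yan \cite{WY}. On the other hand, Sormani \cite{Sor} proved finite generation for manifolds with small linear diameter growth. Xu, Wang and Yang \cite{XWY} improved her constant and replaced diameter by ray density. Wylie \cite{Wy} then showed that the same hypothesis also controls the relations. His theorem uses the following notions.

\begin{dfn}
For $0<r<R$, the \emph{geometric semi-local fundamental group} $G(p,r,R)$ is the image of $\pi_1(\overline{B_p(r)},p)$ in $\pi_1(B_p(R),p)$. We write $\pi_1(M)\cong G(p,r,R)$ when the natural map $G(p,r,R)\to\pi_1(M,p)$ is an isomorphism. The \emph{ray density} at $p$ is
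\[D_p(r)=\sup_{x\in\partial B_p(r)}\ \inf_{\Gamma}\ d(x,\Gamma(r)),\]
where $\Gamma$ ranges over the rays from $p$. It is at most the extrinsic diameter of $\partial B_p(r)$.
\end{dfn}

Wylie proved that if $\Ric\ge0$ and
\[\limsup_{r\to\infty}\frac{D_p(r)}{r}<s\le 2S_n=\frac1{2(n-1)}\Big(\frac{n-2}{n-1}\Big)^{n-1},\]
then $\pi_1(M)\cong G(p,r,kr)$ for all large $r$. His factor $k=k(n,s)$ tends to $1$ with $s$, and is at least $1+2s$. Later work extended the finite generation statement to nonsmooth spaces \cite{KL,Qi}, but we know of no improvement of the factor $k$. In this paper we determine the true order of $k-1$ when $n\ge 6$.

\begin{thm}\label{Thm1}
For each $n\ge3$ there is a constant $C_n$ with the following property. For $0<s\le \frac1{2n}$ put
\[g_n(s)=1+\min\Big\{2ns^2,\ C_n\,s^{\frac{2(n-1)}{n-2}}\Big\}.\]
If $M^n$ is a complete open manifold with $\Ric\ge0$ and $\limsup_{r\to\infty}D_p(r)/r<s$, then
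\[\pi_1(M)\cong G(p,r,g_n(s)r)\qquad\text{for all sufficiently large } r.\]
\end{thm}

We have $g_n(s)\le1+s$ throughout. The range of $s$ also contains Wylie's, and is larger by a factor that tends to $e$ as $n\to\infty$. One might hope to replace $g_n(s)$ by $1+\varepsilon$ for every $\varepsilon>0$, as Wylie did for asymptotically polar manifolds. He remarked that he knew no manifold with $\Ric\geq0$ for which that conclusion fails. It fails for the examples of \cite{BNS,WY} simply because their fundamental groups are infinitely generated. Our second theorem shows that it can fail for simply connected manifolds of arbitrarily small linear diameter growth, and by exactly the order that Theorem \ref{Thm1} allows.

\begin{thm}\label{Thm2}
For each $n\ge6$ there is $c_n>0$ with the following property. For every sufficiently small $s>0$ there are a complete metric with $\Ric>0$ on $M=\R^4\times S^{n-4}$, a point $p$, and radii $r_j\to\infty$ such that
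\[\limsup_{r\to\infty}\frac{\diam\partial B_p(r)}{r}<s\qquad\text{and}\qquad G\Big(p,\,r_j,\,\big(1+c_ns^{\frac{2(n-1)}{n-2}}\big)r_j\Big)\neq0 .\]
\end{thm}

Thus for $n\ge6$ the best factor in Wylie's theorem is $1+\Theta_n(s^{2(n-1)/(n-2)})$ as $s\to0$, whether the hypothesis is placed on ray density or on diameter. We do not know whether the exponent is optimal for $n=3,4,5$, and we do not claim that the threshold $1/(2n)$ is optimal.

The estimate behind Theorem \ref{Thm1} holds at each scale separately, so it also gives information when the ray density is sublinear.

\begin{cor}\label{Cor1}
If $M^n$, $n\geq3$, is complete and open, $\Ric\ge0$, and $D_p(r)=O(r^{n/(2n-2)})$, then there is $C$ such that $\pi_1(M)\cong G(p,r,r+C)$ for all large $r$.
\end{cor}

As in \cite{Sor,XWY,Wy}, we study the midpoint of a shortest loop that represents a new generator. Those papers apply the Abresch--Gromoll estimate \cite{AG} in a covering space. In Wylie's setting this is the cover of a ball, and the estimate requires the ball to extend well beyond the midpoint. We use instead a truncated length function defined on all of $M$. It is almost superharmonic at every scale, however close the midpoint is to the boundary of the ball. This accounts for the factor $2$ in the exponent. The factor $(n-1)/(n-2)$ comes from an energy estimate on thin slabs.

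The paper is organized as follows. Section 2 reduces Theorem \ref{Thm1} to a statement about halfway loops. Section 3 proves a quadratic version of the Uniform Cut Lemma, and Section 4 proves Theorem \ref{Thm1} and Corollary \ref{Cor1}. In Section 5 we build a four-dimensional model containing a geodesic loop with a product neighborhood. In Section 6 we insert it at infinitely many scales and prove Theorem \ref{Thm2}.

\section{Nullhomotopy radius and halfway loops}

In Sections 2--4, $M^n$ is complete and open with $\Ric\ge0$ and $n\ge3$. We write $d_p=d(p,\cdot)$, and all loops are based at $p$.

The \emph{nullhomotopy radius} $\rho(r)$ is the infimum of those $R>r$ for which $G(p,r,R)\to\pi_1(M)$ is injective. We use two results of Wylie (\cite{Wy}, Corollaries 2.10 and 3.2 of the arXiv version). First, $\rho(r)<\infty$ for all $r$; this rests on theorems of Milnor and Gromov. Second, $G(p,r,R)$ is generated by the classes of loops of length at most $2r$.

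\begin{dfn}
A loop $\gamma$ of length $2d<2R$ is a \emph{halfway loop of radius $d$ in $B_p(R)$} if, for some subgroup $H$ of $\pi_1(B_p(R),p)$, it is shortest among the loops in $B_p(R)$ whose class is not in $H$.
\end{dfn}

As in Sormani's Halfway Lemma, the midpoint $q$ of such a loop satisfies $d_p(q)=d$. Otherwise a minimal geodesic from $p$ to $q$ would split $\gamma$ into two shorter loops, and both would have their classes in $H$.

\begin{lemma}\label{Reduce}
Let $L>0$ and let $R(r)>r$ be a function of $r>L$. Suppose that for no $r>L$ does $B_p(R(r))$ contain a halfway loop with radius in $(L,r]$. Then $\pi_1(M)\cong G(p,r,R(r))$ for all large $r$.
\end{lemma}

\begin{proof}
Write $R=R(r)$ and $H=G(p,L,R)$. If $H\ne G(p,r,R)$, some loop of length at most $2r$ has its class outside $H$. Such loops lie in the compact set $\overline{B_p(r)}\subset B_p(R)$, so a shortest one exists. It is a halfway loop with radius in $(L,r]$, contrary to hypothesis. Hence $G(p,r,R)=G(p,L,R)$ for all $r>L$. Since every loop lies in some ball, $G(p,L,R)\to\pi_1(M)$ is onto. It is injective once $R>\rho(L)$.
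\end{proof}

\section{Quadratic Cut Lemma}

Fix a halfway loop of radius $d$ in $B_p(R)$, with subgroup $H$ and midpoint $q$.

\begin{lemma}\label{CutFunction}
For $0<w<R-d$ there is a $2$-Lipschitz function $v:M\to[0,2w]$ such that $v(q)=0$, $v=2w$ outside $B_p(d+w)$, and, for each $0<a<d$,
\[\Delta v\le \frac{2(n-1)d}{d^2-a^2}\qquad\text{on }\{d_p>d-a\}\]
in the barrier sense, and hence in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\lambda(x)\in[2d,\infty]$ be the infimum of the lengths of the loops in $B_p(R)$ that pass through $x$ and whose class is not in $H$. Set $v=\min\{\lambda-2d,2w\}$. Then $v(q)=0$. Since $\lambda\ge2d_p$, we have $v=2w$ outside $B_p(d+w)$.

Every loop of length less than $2(d+w)$ lies in $B_p(d+w)$. So if $v(x)+2d(x,x')<2w$, we may add to a nearly optimal loop through $x$ an excursion to $x'$ and back, without leaving $B_p(R)$ or changing the class. Thus $v$ is $2$-Lipschitz.

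At a point where $v=2w$, the constant $2w$ is an upper barrier. Suppose now that $v(x)<2w$ and $d_p(x)>d-a$. By compactness $\lambda(x)$ is attained by a loop made of two curves $c_1,c_2$ from $p$ to $x$, of lengths $\ell_1,\ell_2$. Each $c_i$ is shortest among nearby curves with the same ends. It is therefore a geodesic, and $c_i|_{[\delta,\ell_i]}$ has no conjugate points for any $\delta>0$. For $x'$ near $x$, let $f_i(x')$ be $\delta$ plus the length of the nearby geodesic from $c_i(\delta)$ to $x'$. The corresponding loops have the same class, so $f_1+f_2-2d$ is a smooth upper barrier for $v$ at $x$. By Laplacian comparison, $\Delta f_i(x)\le(n-1)/(\ell_i-\delta)$. Finally, $\ell_i>d-a$ and $\ell_1+\ell_2\ge2d$ imply
\[\frac1{\ell_1}+\frac1{\ell_2}\le\frac1{d-a}+\frac1{d+a}.\qedhere\]
\end{proof}

For a ray $\Gamma$ from $p$, let $b(x)=\lim_{T\to\infty}(T-d(x,\Gamma(T)))$ be its Busemann function. Then $b\le d_p$, with equality on $\Gamma$. From every point there issues a ray along which $b$ grows at unit rate. At every point $b$ has smooth lower barriers with unit gradient and Laplacian at least $-\varepsilon$, for any $\varepsilon>0$. The next proof adapts the maximum principle argument of \cite{AG}, with $b$ in place of a distance function.

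\begin{lemma}[Quadratic Cut Lemma]\label{Cut}
If $e=d-b(q)<d$, then
\[2w(d^2-e^2)\le(n-1)\,d\,(e+w)^2\qquad\text{for all }0<w\le R-d.\]
\end{lemma}

\begin{proof}
By continuity we may assume $w<R-d$. If the inequality fails, we can choose $a\in(e,d)$ and $K>2(n-1)d/(d^2-a^2)$ with $K(a+w)^2<4w$. Consider
\[F=v-\tfrac K2(b-d+a)^2\qquad\text{on }\ \Omega=\{b\ge d-a\}\cap\overline{B_p(d+w)}.\]
Since $F(q)<0$, the function $F$ has a negative minimum at some $x\in\Omega$. As $v\ge0$, we have $b(x)>d-a$. As $b(x)\le d+w$, we have $v(x)<\frac K2(a+w)^2<2w$, and so $d_p(x)<d+w$. Thus $x$ is an interior point of $\Omega$, and $d_p(x)>d-a$. The barriers for $v$ and $b$ now give an upper barrier for $F$ at $x$ with negative Laplacian. This is impossible at a minimum.
\end{proof}

\section{Ray density and nullhomotopy radius}

In this section $c$ and $C$ denote positive constants depending only on $n$, and $\theta=1/(n+1)$. We use the following weak Harnack inequality. If $u\ge0$ is Lipschitz and $\Delta u\le K$ on $B_x(2\varrho)$, with $K\geq0$, then
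\begin{equation}\label{Harnack}
\Big(\avg_{B_x(\varrho)}u^{1+\theta}\Big)^{\frac1{1+\theta}}\le C\Big(\inf_{B_x(\varrho)}u+K\varrho^2\Big).
\end{equation}
For $K=0$ this is Moser's inequality, valid for every exponent below $n/(n-2)$. The constant depends only on $n$, by volume comparison and the Poincar\'e and Sobolev inequalities \cite{Bu,SC}; see also \cite[Chapter 8]{BB}. The general case follows by adding to $u$ the function $K\varrho^2\exp(2)\big[\exp(2)-\exp((b-b(x))/\varrho)\big]$, whose Laplacian is at most $-K$.

Inequalities of this kind were applied to excess functions by Colding and Naber \cite{CN1}. To gain one dimension, we use the fact that $\nabla(d_p-b)$ is orthogonal to $\nabla(d_p+b)$.

\begin{lemma}\label{Energy}
There is $s_0(n)>0$ with the following property. Let $s\le s_0$, let $d_p(q)=d$, and suppose that $q$ lies within distance $h=sd$ of a ray from $p$ with Busemann function $b$. Then $u=d_p-b$ satisfies
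\[\avg_{B_q(\sigma)}|\nabla u|^2\le Cs\Big(\frac h\sigma\Big)^{n-2}\qquad\text{for } sh\le\sigma\le h.\]
\end{lemma}

\begin{proof}
Rescale so that $h=1$, and normalize the measure so that $B_q(1)$ has volume $1$. Write $B_j=B_q(j)$, where always $j\le3n+10$. For small $s_0$, the distribution $\mu=2(n-1)s-\Delta u$ is a nonnegative measure on $B_q(d/2)\supset B_{10j}$. The function $u\geq0$ vanishes somewhere in $\overline{B_1}$. Put $U=u+s$. Then \eqref{Harnack} gives the first of the bounds
\begin{equation}\label{Ubounds}
\int_{B_{j+1}}U^{1+\theta}\le Cs^{1+\theta},\qquad \sup_{B_j}U\le Cs^{\theta}.
\end{equation}
The second follows from $\int_{B_{j+1}}U\le Cs$, the Lipschitz bound and volume comparison.

Let $t=(d_p+b)/2$. Since $|\nabla d_p|=|\nabla b|=1$ almost everywhere,
\begin{equation}\label{Orth}
\langle\nabla t,\nabla u\rangle=0,\qquad |\nabla t|^2=1-\tfrac14|\nabla u|^2 .
\end{equation}
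For a Lipschitz function $\psi=\psi(t)\ge0$ define
\[I_j=s^{-\theta}\int_{B_j}\psi\,U^{1+\theta}.\]
Let $\varphi$ be a cutoff that equals $1$ on $B_j$ and is supported in $B_{j+1}$, with $|\nabla\varphi|\le2$. By \eqref{Orth}, no derivative of $\psi$ appears when we test the inequality $\Delta u\le 2(n-1)s$.

Test it first with $\psi\varphi^2U^{-\theta}$. Young's inequality and $U\ge s$ give
\[\int\psi\varphi^2U^{-1-\theta}|\nabla u|^2\le C\int_{B_{j+1}}\psi\,U^{1-\theta}\le Cs^{-\theta}I_{j+1}.\]
By Cauchy--Schwarz,
\begin{equation}\label{L1}
\int_{B_j}\psi|\nabla u|\le CI_{j+1}.
\end{equation}
Next let $J$ be a bounded interval, and test with $\psi\varphi F(u)$, where $F(u)=|J\cap[u,\infty)|$. Using \eqref{L1} we get
\begin{equation}\label{L2}
\int_{B_j\cap\{u\in J\}}\psi|\nabla u|^2\le C|J|\int_{B_{j+1}}\psi\,(s+|\nabla u|)\le C|J|\,I_{j+2}.
\end{equation}
Taking $\psi\equiv1$ in \eqref{L1} also shows that $\mu(B_j)\le\int\varphi\,d\mu\le Cs$.

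Now choose $0\le\psi\le1$ equal to $1$ where $|t-t(q)|\le\sigma$ and to $0$ where $|t-t(q)|\ge2\sigma$. Let $\Psi$ be its primitive with $0\le\Psi\le4\sigma$. Since $2t=u+2b$ and $\Delta b\ge0$, every compactly supported Lipschitz function $\zeta\ge0$ on $B_q(d/2)$ satisfies
\[2\int\langle\nabla t,\nabla\zeta\rangle\le\int\langle\nabla u,\nabla\zeta\rangle\le\int\zeta\,d\mu .\]
Take $\zeta=\Psi(t)U^{1+\theta}\varphi$ and use \eqref{Orth}. This gives
\[\int\psi\varphi U^{1+\theta}\le\frac14\int\psi\varphi U^{1+\theta}|\nabla u|^2+C\sigma\int_{B_{j+1}}U^{1+\theta}+C\sigma\,\mu(B_{j+1})\sup_{B_{j+1}}U^{1+\theta}.\]
By \eqref{Ubounds}, and by \eqref{L2} with $J=[0,Cs^\theta]$, the first term on the right is at most $Cs^{2\theta}I_{j+3}$. The other two are at most $C\sigma s^{1+\theta}$. Hence
\[I_j\le Cs^\theta I_{j+3}+C\sigma s.\]
Iterate this $n+1$ times starting from $j=3$, and finish with the bound $I_{3n+6}\le Cs$ from \eqref{Ubounds}. We obtain $I_3\le Cs^2+C\sigma s\le C\sigma s$.

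On $B_q(\sigma)$ we have $\psi=1$, and $u$ takes values in an interval of length $4\sigma$. So \eqref{L2} gives $\int_{B_q(\sigma)}|\nabla u|^2\le C\sigma^2s$. Since $B_q(\sigma)$ has volume at least $\sigma^n$, the lemma follows.
\end{proof}

\begin{prop}\label{Scale}
There is $C_n$ such that, if $B_p(R)$ contains a halfway loop of radius $d$ and $D_p(d)\le sd$ with $0<s\le\frac1{2n}$, then $R<g_n(s)d$.
\end{prop}

\begin{proof}
Let $q$ be the midpoint. Choose a ray $\Gamma$ with $d(q,\Gamma(d))\le h=sd$, and let $b$ be its Busemann function. Then $e=d-b(q)\le sd$. Suppose that $R-d\ge w=2ns^2d$. Since $w\le sd$, Lemma \ref{Cut} gives $4ns^2(1-s^2)\le4(n-1)s^2$. This means $ns^2\ge1$, which is false. Thus $R<(1+2ns^2)d$.

Because $C_n$ may be enlarged, it suffices to prove the other bound when $s$ is small in terms of $n$. Let $\Lambda=\Lambda(n)$ be large, and put
\[\sigma=\Lambda s^{\frac1{n-2}}h,\qquad w=\frac{\Lambda\sigma^2}{d}=\Lambda^3s^{\frac{2(n-1)}{n-2}}d .\]
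For small $s$ we have $sh\le\sigma\le h$ and $w\le\sigma/8$. Suppose that $w<R-d$, and let $v$ be as in Lemma \ref{CutFunction}. Since $v(q)=0$, inequality \eqref{Harnack} gives
\[\avg_{B_q(\sigma)}v\le C\sigma^2/d=Cw/\Lambda.\]
Choose $z$ with $d(q,z)=\sigma/2$ and $b(z)=b(q)+\sigma/2$. If $\Lambda$ is large, volume comparison shows that $v$ cannot equal $2w$ on all of $B_z(\sigma/8)$. So some $z'$ in this ball has $d_p(z')<d+w$. For $u=d_p-b$ we then have
\[u(z')\le u(q)+w-\tfrac38\sigma\le u(q)-\tfrac14\sigma .\]
As $u$ is $2$-Lipschitz, its values on $B_q(\sigma/32)$ and on $B_{z'}(\sigma/32)$ differ by at least $\sigma/8$. The Poincar\'e inequality \cite{Bu} gives $\avg_{B_q(\sigma)}|\nabla u|^2\ge c$. But by Lemma \ref{Energy} this average is at most $C\Lambda^{2-n}$, a contradiction for large $\Lambda$. Hence $R-d\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1} and Corollary \ref{Cor1}]
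Choose $L$ so that $D_p(d)\le sd$ for $d>L$. By Proposition \ref{Scale}, the ball $B_p(g_n(s)r)$ contains no halfway loop with radius in $(L,r]$. Lemma \ref{Reduce} gives the theorem.

For the corollary, apply Proposition \ref{Scale} with $s=C'd^{-(n-2)/(2n-2)}$, where $C'$ depends on $M$. It shows that a halfway loop of large radius $d$ in $B_p(R)$ satisfies $R<d+C''$. Now take $R(r)=r+C''$ in Lemma \ref{Reduce}.
\end{proof}

\section{A geodesic loop with a product neighborhood}

We now begin the proof of Theorem \ref{Thm2}. The warping functions below are of the type used by Nabonnand \cite{Na}. Step 4 is an instance of Gromov's local flexibility \cite{BH}; we carry it out by hand because we must keep track of distances.

Let $X=\R^3$ and $y=|x|$. For $0\le\eta\le\frac12$ put
\[N_\eta=\eta+(1-\eta)(1+y^2)^{-1/8},\qquad a=yN_\eta,\qquad g_X=dy^2+a^2g_{S^2}.\]
With $E=\frac14(1-\eta)(1+y^2)^{-17/8}$ we have
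\[N_\eta'=-Ey(1+y^2),\qquad N_\eta''=E(\tfrac54y^2-1),\qquad a''=-Ey(3+\tfrac34y^2),\]
and $a'/a\ge3/(4y)$. The radial and spherical eigenvalues of $\Ric_X$ are $-2a''/a$ and $-a''/a+(1-a'^2)/a^2$, and both are positive. Moreover,
\[\Delta N_\eta\le N_\eta''+\tfrac3{2y}N_\eta'=-E(\tfrac52+\tfrac14y^2)<0.\]
The tensor $N_\eta\Ric_X-\nabla^2N_\eta$ has radial eigenvalue $E(7+\frac14y^2)$, and is at least $N_\eta\Ric_X$ in the spherical directions. So for fixed $\eta>0$,
\begin{equation}\label{Room}
N_\eta\Ric_X-\nabla^2N_\eta\ge c\,\Ric_X\ge c'(1+y)^{-9/4}g_X,\qquad|\nabla^2N_\eta|\le C(1+y)^{-9/4}.
\end{equation}

We say that a metric on a region of $\R\times X$ has \emph{lapse} $N$ if it equals $N(t,x)^2dt^2+g_X$. With $\nu=N^{-1}\partial_t$, and with all derivatives taken on $X$,
\begin{equation}\label{Lapse}
\Ric(\nu,\nu)=-\frac{\Delta N}{N},\qquad\Ric(\nu,TX)=0,\qquad\Ric|_{TX}=\Ric_X-\frac{\nabla^2N}N.
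\end{equation}
No $t$-derivative of $N$ appears, and the conditions for positivity are linear in $N$.

\begin{prop}\label{Model}
For every sufficiently small $\eta>0$ there are a complete metric on $\R\times X$ with $\Ric\ge0$, positive numbers $T,Y,\ell$, a curve $\gamma$, and an embedded closed $3$-disc $\Sigma\subset\{t>0\}$ with the following properties.
\begin{enumerate}
\item For $t\notin(-1,T)$ the metric has lapse $1$. For $y\ge Y$ it has lapse $n_0(t)+n_1(t)N_\eta(y)\ge c>0$, with $n_1\ge0$, and $\Ric|_{TX}>0$ there.
\item The curve $\gamma$ lies in $\{t\geq-1\}$, has length $2\ell$, and has both ends on $\{t=-1\}$. It meets $\Sigma$ exactly once, transversally and at an interior point. The distance from $\{t=-1\}$ to $\partial\Sigma$ is at least $\ell$.
\item Let $\varphi(t)=-\exp(-\Lambda t)$, with $\Lambda$ sufficiently large. There is a smooth function $\psi$, equal to $\varphi(t)$ outside a compact subset of $\{-1<t<T,\ y<Y\}$, such that $\nabla^2\psi(\xi,\xi)<0$ whenever $\xi\ne0$ and $\Ric(\xi,\xi)=0$.
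\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a geodesic loop.} Let $0\le\chi(t)\le1$ be smooth, positive exactly on $(0,T)$, and equal to $1$ on $[1,T-1]$. Start with the lapse $1+\chi(t)(N_\eta-1)$. By \eqref{Lapse}, $\Ric\ge0$, and $\Ric>0$ for $0<t<T$.

Let $\beta$ be the distance from $\{t=-1\}$, and write $\beta(t)=\beta(t,0)$ on the axis $x=0$. The lapse is at least $\eta$, so $\beta\ge\eta t$. Travelling first in the $t$ direction at a large value of $y$, and then radially, shows that $\beta(t)\le2\eta t+C_\eta$ for $1\le t\le T-1$, with $C_\eta$ independent of $T$. So for large $T$ there is $t_0\ge2$, bounded independently of $T$, with
\[\beta(t_0+6)-\beta(t_0)\le18\eta.\]
The box $Q=\{|t-t_0|\le1,\ y\le1\}$ lies within distance $2$ of $(t_0,0)$. It is at distance at least $3$ from $(t_0+6,0)$, because the lapse exceeds $0.7$ for $y\le3$. If $18\eta<1$, the shortest curves from $\{t=-1\}$ to $(t_0+6,0)$ therefore avoid $Q$.

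Multiply the metric by $(1+\varepsilon_0\Psi)^2$. Here $\Psi\ge0$ is a fixed $O(3)$-invariant bump supported in $Q$ and equal to $1$ on the box of half the size. We can choose $\varepsilon_0>0$, independently of $\eta\in[0,\frac12]$, so that $\Ric>0$ persists on $Q$. This raises $\beta(t_0)$ by at least $\varepsilon_0/4$ and leaves $\beta(t_0+6)$ unchanged. For small $\eta$, the minimum $\ell_0$ of $\beta$ on the half-axis $t\ge t_0$ is thus attained at a point $q=(t_1,0)$ with $t_1>t_0$. Since $\ell_0$ is bounded independently of $T$, we may assume $\ell_0<\eta(T-1)$.

Let $\gamma_+$ be a shortest curve from $\{t=-1\}$ to $q$. By the first variation formula it meets the axis orthogonally. After a rotation it lies in the $(t,x_1)$-plane. Let $\iota$ be the reflection $x_1\mapsto-x_1$. Then $\gamma_+$ and $\gamma_-=\iota\gamma_+$ are distinct shortest curves that meet only at $q$, and together they form a smooth embedded geodesic $\gamma:[0,2\ell_0]\to\R\times X$. It starts at a point $(-1,x_+)$ with $x_+\ne0$, and $\gamma([1,2\ell_0-1])\subset\{0\le t<T-1\}$.

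Fix Fermi coordinates $(\tau,z)$ along $\gamma$. In them $\iota(\tau,z)=(2\ell_0-\tau,z)$, and for $\tau\le1$ the point $(\tau,z)$ is $(\tau-1,\exp_{x_+}z)$. All further changes will be $\iota$-invariant.

\emph{Step 2: strict minimality.} Multiply the metric by $1+\varepsilon_1\zeta|z|^2$, where $\zeta\ge0$ is a bump supported near $q$ with $\zeta(q)>0$, and $\varepsilon_1>0$ is so small that $\Ric>0$ persists there. Call the result $g_1$. Now $\gamma_\pm$ are the only shortest curves from $\{t=-1\}$ to $q$. The coefficients of $g_1$ are Euclidean up to $O(|z|^2)$, and we write
\[(g_1)_{\tau\tau}=1-R_\tau(z,z)+O(|z|^3).\]
The index form of $\gamma_+$ was nonnegative before this change. The change adds $\varepsilon_1\int\zeta|z|^2$ to it, and a nonzero Jacobi field cannot vanish on an interval. So the form is now positive definite. Hence there is $\vartheta\in(0,1)$ with
\begin{equation}\label{Index}
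\int_0^{\ell_0}R_\tau(z,z)\,d\tau\le(1-\vartheta)\int_0^{\ell_0}|z'|^2d\tau\qquad\text{whenever } z(\ell_0)=0.
\end{equation}

\emph{Step 3: positive curvature for $-1<t\le0$.} Choose $\delta\in(0,1)$ so small that the part of $\gamma$ in $\{t\le\delta\}$ consists of two graphs $x=(\pm y(t),0,0)$, with $0<y(t)<y_1$ for some $y_1$. Put
\[V_t(x)=(x_1^2-y(t)^2)^2+K(x_2^2+x_3^2),\qquad K>y_1^2.\]
The critical points of $V_t$ are two nondegenerate minima, which lie on $\gamma$, and the origin. At all three, $\Delta V_t>0$. So for large $K'$ the function $1-\exp(K'V_t)$ is strictly superharmonic on $\{y\le y_1+1\}$.

Let $P=\mathcal F(N_\eta)$, where $\mathcal F$ is smooth and concave, vanishes on $[N_\eta(y_1),\infty)$, has positive derivative below $N_\eta(y_1)$, and has derivative $1$ below $N_\eta(y_1+2)$. Then $P=0$ for $y\le y_1$, and $\Delta P<0$ for $y>y_1$. Let $\zeta_1(y)$ equal $1$ for $y\le y_1+1$ and $0$ for $y\ge y_1+2$. For large $K''$, the function
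\[G=\zeta_1\big(1-\exp(K'V_t)\big)+K''P\]
is strictly superharmonic on $X$ for each $t\in[-1,\delta]$. It vanishes along $\gamma$ together with its differential.

Add $\varepsilon\chi_1(t)G$ to the lapse, where $\chi_1\ge0$ is smooth and positive exactly on $(-1,\delta)$. Call the result $g_2$. By \eqref{Room} and \eqref{Lapse}, for small $\varepsilon$ it satisfies (1), and $\Ric>0$ for $-1<t<T$. Near $\gamma$ we have $g_2-g_1=O(\varepsilon|z|^2)$. For $t\le0$ and $x$ near $x_+$ the lapse is $1-\varepsilon\chi_1(t)v(x)$. Here $v=\exp(K'V_0)-1$ vanishes at $x_+$ and is strictly convex near $x_+$.

\emph{Step 4: a normal form along $\gamma$.} Regard $g_X$ and $v$ as defined near $z=0$ by means of $\exp_{x_+}$. Choose a smooth function $\omega(\tau)$ that is symmetric about $\ell_0$, positive on $(0,2\ell_0)$, and equal to $\chi_1(\tau-1)$ on $[0,1]$. Near $\gamma$ consider
\[g_*=(1-\varepsilon\omega(\tau)v(z))^2d\tau^2+g_X.\]
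This metric equals $g_2$ for $\tau\notin(1,2\ell_0-1)$, and has the same $1$-jet as $g_2$ along $\gamma$. Both metrics have $\Ric>0$ along $\gamma([1,2\ell_0-1])$.

Let $\theta_j:[0,\infty)\to[0,1]$ vanish near $0$, equal $1$ on $[1/j,\infty)$, and satisfy $|u\theta_j'(u)|+|u^2\theta_j''(u)|\le1/j$. A slowly varying function of $\log u$ will do. Put
\[g_3=g_*+\theta_j(|z|)^2(g_2-g_*)\]
near $\gamma$, and $g_3=g_2$ elsewhere. On $\{|z|\le1/j\}$ the three metrics are $O(1/j)$-close in $C^1$, and the terms in the second derivatives of $g_3$ that contain derivatives of $\theta_j$ are $O(1/j)$. Therefore
\[\Ric_{g_3}=\theta_j^2\,\Ric_{g_2}+(1-\theta_j^2)\Ric_{g_*}+O(1/j).\]
So for $j\ge j(\varepsilon)$ we still have $\Ric>0$ for $-1<t<T$.

We claim that for small $\varepsilon$ and large $j$, the curves $\gamma_\pm$ are still the only shortest curves from $\{t=-1\}$ to $q$. As $\varepsilon\to0$ and $j\to\infty$, we have $g_3\to g_1$ in $C^1$. So shortest curves subconverge in $C^1$ to $\gamma_+$ or $\gamma_-$. By symmetry we need only consider graphs $z(\tau)$ over $[0,\ell_0]$, with $z(\ell_0)=0$ and with $z,z'$ uniformly small. We have
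\[(g_3)_{\tau\tau}=1-R_\tau(\theta_jz,\theta_jz)+O(\varepsilon|z|^2+|z|^3),\]
and the other coefficients are Euclidean up to $O(|z|^2)$, uniformly in $\varepsilon$ and $j$. Also $|(\theta_jz)'|\le(1+1/j)|z'|$. By \eqref{Index}, the length of the graph is at least $\ell_0+(\vartheta/2-o(1))\int|z'|^2$. This proves the claim.

Let $C_0$ be a Lipschitz constant for $\sqrt v$ near $x_+$. We now fix $\varepsilon$ and $j$ as above, with $16C_0^2\ell_0^2\varepsilon\max\omega\le1$.

\emph{Step 5: the product neighborhood.} Let $\phi$ be smooth and convex, constant on $[0,1]$, with $\phi'>0$ on $(1,\infty)$ and $\phi(u)=u$ for $u\ge3$. For small $\sigma$, the set $\{v\le3\sigma^2\}$ lies in the neighborhood of $\gamma$ on which $g_3=g_*$. There replace $v$ by the convex function $v_\sigma=\sigma^2\phi(v/\sigma^2)$. This is our final metric. By \eqref{Lapse} it has $\Ric\ge0$. The null directions of $\Ric$ are $\partial_t$ on $\{t\notin(-1,T)\}$, and $\partial_\tau$ on the \emph{core} $\{v\le\sigma^2\}$. On the core the metric is the product $N_0(\tau)^2d\tau^2+g_X$, where $N_0=1-\varepsilon\omega\sigma^2\phi(0)$. Put
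\[\ell=\int_0^{\ell_0}N_0\,d\tau,\qquad\Sigma=\{\tau=\ell_0,\ v\le\sigma^2/4\}.\]

It remains, for (2), to bound the distance to $\partial\Sigma$. As $\sigma\to0$ the metrics converge to $g_3$ in $C^1$. So for small $\sigma$, a shortest curve from $\{t=-1\}$ to $\partial\Sigma$ is, up to $\iota$, a graph $z(\tau)$ over $[0,\ell_0]$ with $|z'|\le1$, lying in the region where $g_3=g_*$. Distances and norms in $z$ now refer to $g_X$. If $v(z)\ge\sigma^2$, then
\[\tfrac12\sqrt{v(z)}\le\sqrt{v(z)}-\sigma/2\le C_0\,d(z,z(\ell_0)).\]
Hence $v_\sigma(z)-\sigma^2\phi(0)\le(v(z)-\sigma^2)_+\le4C_0^2\ell_0\int|z'|^2$ along the graph. Its length is therefore at least
\[\int_0^{\ell_0}\Big(1-\varepsilon\omega v_\sigma(z)+\tfrac14|z'|^2\Big)d\tau\ge\ell+\Big(\tfrac14-4C_0^2\ell_0^2\varepsilon\max\omega\Big)\int|z'|^2\ge\ell.\]

\emph{Step 6: the function $\psi$.} Let $\hat\tau=\int N_0\,d\tau$ be arclength along the core. For large $\Lambda$, the function $\varphi(\tau-1)$ is increasing on $0\le\tau\le1$ and has negative second derivative in $\hat\tau$ there. Extend its restriction to $[0,\frac12]$ to a smooth function $\psi_0(\tau)$ on $[0,2\ell_0]$ that is symmetric about $\ell_0$ and has negative second derivative in $\hat\tau$. Set
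\[\psi=\varphi(t)+\zeta_2(z)\big(\psi_0(\tau)-\varphi(t)\big),\]
where $\zeta_2$ is a cutoff equal to $1$ near the core. The description of the null directions in Step 5 gives (3), once $Y$ is taken large enough.
\end{proof}

\section{Examples with large nullhomotopy radius}

We now prove Theorem \ref{Thm2}. Let $k=n-4\ge2$. For a manifold $B$ with a positive \emph{weight} $f$, put
\[\Rc=\Ric-k\,\nabla^2f/f.\]
On the warped product $B\times_{\lambda f}S^k$, the Ricci tensor equals $\Rc$ in the horizontal directions and has no mixed terms. Its vertical eigenvalue is
\begin{equation}\label{Vertical}
\frac{(k-1)(1-\lambda^2|\nabla f|^2)-\lambda^2f\Delta f}{\lambda^2f^2}.
\end{equation}
We shall build a weighted metric with $\Rc>0$ on $B=\R^4$. Letting a cross section change slowly between scales, at the cost of shrinking an auxiliary sphere, is a familiar device; compare \cite{Pe,Me,CN2,BNS}.

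Fix a model from Proposition \ref{Model} with $\eta$ so small that $(1-a'^2)/a^2\ge2k/y^2$ for large $y$. Enlarge $T$ and $Y$ so that this inequality holds for $y\ge Y$, and so that all curves of length at most $\ell+1$ ending on $\Sigma$ lie in $\{t<T,\ y<Y\}$. The construction has one large parameter $h$. The constants $c,C>0$ depend on $n$ and on the model, but not on $h$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
\emph{Step 1: a closed cross section.} Let $f(y)$ be smooth and nondecreasing, equal to $1$ for $y\le Y$ and to $1+\lambda_0(y+y^{7/8})$ for $y\ge Y+1$. Take $\lambda_0$ small and fixed, so that $f$ is $C^2$-close to $1$ on $[Y,Y+1]$ and $f'/f\le1/y$. For a lapse $N(t,y)$, formula \eqref{Lapse} becomes
\[\Rc(\nu,\nu)=-\frac{(a^2f^kN')'}{a^2f^kN},\qquad\Rc(\nu,TX)=0,\]
where primes denote $y$-derivatives. The radial and spherical eigenvalues on $TX$ are
\begin{equation}\label{Eigen}
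-\frac{2a''}a-\frac{kf''}f-\frac{N''}N,\qquad-\frac{a''}a+\frac{1-a'^2}{a^2}-\frac{ka'f'}{af}-\frac{a'N'}{aN}.
\end{equation}
Since $-f''/f\ge cy^{-17/8}$ for $y\geq Y+1$, the weighted model satisfies $\Rc|_{TX}\ge cy^{-17/8}$ for $y\ge Y$.

The function $\Phi_0=-a^2f^kN_\eta'$ is increasing. Fix a large $Y'$, and let $h>4Y'$. Choose a smooth $\Phi\geq0$ that
\begin{itemize}
\item equals $\Phi_0$ up to $Y'$ and satisfies $0\le\Phi'\le\Phi_0'$ on $[Y',2Y']$;
\item equals a constant independent of $h$ on $[2Y',h/2]$;
\item decreases to $0$ on $[h/2,h]$, with $|\Phi'|\le C/h$, and vanishes afterwards.
\end{itemize}
In the lapse, replace $N_\eta$ by the function $N_h$ that agrees with it for $y\le Y'$ and satisfies $-a^2f^kN_h'=\Phi$. Then $N_\eta\le N_h\le1$ and $N_h'\le0$. Also $|N_h''|\le Cy^{-9/4}$, with $C$ independent of $Y'$. If $Y'$ is large enough, \eqref{Eigen} shows that $\Rc|_{TX}\ge cy^{-17/8}$ persists. Since $a^2f^k\ge cy^{n-2}$, we have $\Rc(\nu,\nu)\ge-Ch^{1-n}$. For $y\ge h$ the lapse depends only on $t$.

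Next close up $X$. Let $\varsigma:[0,4]\to\R$ be smooth and symmetric about $2$, with $\varsigma(u)=u$ on $[0,1]$ and $\varsigma''<0$ on $(1,2]$. Replace $a(y)$ and $f(y)$ by their compositions with $h\varsigma(y/h)$, for $0\le y\le4h$. This gives a weighted sphere $(Z,g_Z,f)$, diffeomorphic to $S^3$. By \eqref{Eigen},
\begin{equation}\label{Zbounds}
\Rc_Z\ge ch^{-3},\qquad\Ric_Z\ge ch^{-3},\qquad|\nabla\log f|\le C,\qquad\diam Z\le4h.
\end{equation}
We now have a weighted metric on $\R\times Z$ that agrees with the model on $\{y\le Y\}$ and has lapse $1$ for $t\notin(-1,T)$. On $\{y\ge Y\}$ it satisfies
\[\Rc(\nu,\nu)\ge-Ch^{1-n},\qquad\Rc(\nu,TZ)=0,\qquad\Rc|_{TZ}\ge ch^{-3}.\]

\emph{Step 2: the window.} Restrict to $-2\le t\le T+1$. Fix $\Lambda$ in Proposition \ref{Model}(3) larger than $1+\sup|\partial_tN|/N$, where the supremum is taken over $\{y\ge Y\}$ and all $h$. Put
\[\kappa=C_1h^{1-n},\]
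where $C_1$ is a large constant, and change the weight to $\exp(\kappa\psi)f$. This changes $\Rc$ by
\[-k\big(\kappa\nabla^2\psi+\kappa^2d\psi\otimes d\psi+\kappa\,d\psi\otimes d\log f+\kappa\,d\log f\otimes d\psi\big).\]
On the fixed compact set $\{y\le Y\}$ we have $f=1$. There Proposition \ref{Model}(3) and compactness give $\Rc\ge c\kappa$ for small $\kappa$. On $\{y\ge Y\}$ we have $\psi=\varphi(t)$, and
\[\nabla^2\psi(\nu,\nu)=N^{-2}(\varphi''-\varphi'\partial_tN/N)\le-c,\qquad\nabla^2\psi|_{TZ}=0.\]
So if $C_1$ is large enough, then for unit vectors $e$ tangent to $Z$,
\begin{equation}\label{Block}
\Rc(\nu,\nu)\ge c\kappa,\qquad|\Rc(\nu,e)|\le C\kappa,\qquad\Rc(e,e)\ge ch^{-3}.
\end{equation}
Since $\kappa h^3\to0$, these bounds imply $\Rc>0$ for large $h$.

Finally multiply the metric by $(1+\varepsilon_2\kappa\Psi_2)^2$. Here $\Psi_2\ge0$ is a fixed bump, equal to $1$ near $\partial\Sigma$ and supported in a small neighborhood of $\partial\Sigma$ that misses $\gamma$. For a small fixed $\varepsilon_2$ this preserves $\Rc>0$. It leaves the length of $\gamma$ unchanged, and now
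\begin{equation}\label{Gain}
d(\{t=-1\},\partial\Sigma)\ge\ell+c\kappa.
\end{equation}
We call the resulting weighted manifold $[-2,T+1]\times Z$ the \emph{window}.

\emph{Step 3: joining windows.} Consider a metric $dt^2+A(t)^2g_Z$ with weight $F(t)f$. Put $\alpha_1=A'/A$, $\alpha_2=F'/F$ and $S=3\alpha_1+k\alpha_2$. For unit vectors $e$ tangent to $Z$,
\begin{equation}\label{Warp}
\begin{aligned}
\Rc(\partial_t,\partial_t)&=-S'-3\alpha_1^2-k\alpha_2^2,\\
\Rc(\partial_t,e)&=k(\alpha_1-\alpha_2)\,e(\log f),\\
\Rc(e,e)&=\Rc_Z(e,e)-\alpha_1'-3\alpha_1^2-k\alpha_1\alpha_2.
\end{aligned}
\end{equation}
These expressions are affine in $(\alpha_1',\alpha_2')$. So it suffices to construct $A$ and $F$ of class $C^1$ and piecewise smooth. The junctions can then be smoothed in arbitrarily short intervals, keeping $\Rc>0$.

Let $\delta=h^{-4}$. By a \emph{power piece} we mean one on which $A$ is proportional to $\xi^{1+\delta}$ and $F$ to $\xi^{1-2\delta}$, where $\xi=t+\mathrm{const}>0$. Suppose that $A\le C\kappa\xi$ on such a piece. Since $k\ge2$, \eqref{Zbounds} and \eqref{Warp} give
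\begin{equation}\label{Power}
\Rc(\partial_t,\partial_t)\ge\frac\delta{2\xi^2},\qquad|\Rc(\partial_t,e)|\le\frac{C\delta}{\xi A},\qquad\Rc(e,e)\ge\frac{c}{h^3A^2}.
\end{equation}
So $\Rc>0$ for large $h$.

Near the two ends of the window we have $A=1$ and $S=k\kappa\varphi'(t)$. On $[-3,-2]$ let $(\alpha_1,\alpha_2)$ be affine in $t$, starting from the values of a power piece with $S=2k\kappa\varphi'(-2)$. On $[T+1,T+2]$ let them be affine, ending at the values of a power piece with $S=\frac12k\kappa\varphi'(T+1)$. On both intervals $S'\le-c\kappa$, while $\alpha_i,\alpha_i'=O(\kappa)$. Hence \eqref{Block} holds, and $\Rc>0$.

Let $\xi_-$ and $\xi_+$ be the values of $\xi$ at $t=-3$ and $t=T+2$. Both are comparable to $1/\kappa$, and $\xi_+\ge4\xi_-$. Between these times $A$ and $F$ change by factors $1+O(\kappa)$, so $A/\xi$ drops by a factor of at least $3$. Continue the outgoing power piece until $A/\xi$ returns to its value at $t=-3$. This completes one \emph{period}.

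Over a period $A$ grows by a factor $\Theta\ge3^{1/\delta}$. The function $F$ grows by a smaller factor, because $F/A$ is multiplied by at most $3^{-3}(1+O(\kappa))$. The end of the period matches the beginning of a copy in which lengths are multiplied by $\Theta$ and the weight by that smaller factor. We repeat this indefinitely.

\emph{Step 4: closing the initial end.} Continue the first incoming power piece backwards, toward $\xi=0$, where $A/\xi\to0$. Along it we deform the cross section in two stages.

First replace $f$ by $f^u$, with $u$ going from $1$ to $0$. The weighted Ricci tensor of $(Z,f^u)$ is at least $u\,\Rc_Z+(1-u)\Ric_Z\ge ch^{-3}$, so \eqref{Power} holds for each fixed $u$. Second, with constant weight on $Z$, move the concave warping function of $g_Z$ linearly to that of a round sphere. This is a compact family of metrics with $\Ric>0$. For each of them \eqref{Warp} has no mixed term, and is positive once $A/\xi$ is small enough.

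Let the deformation parameter be a function of $\varepsilon_3\log\xi$. By the Riccati, Gauss and Codazzi equations, this adds errors $O(\varepsilon_3/\xi^2)$ to the radial and tangential parts of $\Rc$, and $O(\varepsilon_3/(\xi A))$ to the mixed part. The implied constants depend on $h$. For small $\varepsilon_3$ we keep $\Rc>0$.

The cross section is now round. Normalize it so that $A$ is its radius. At a point where $A/\xi$ is very small, attach a spherical cap of constant weight whose boundary has $A'=\frac12$. In the outward direction both $\alpha_1$ and $S$ jump downward at the junction. If we replace the jump by an affine transition on a very short interval, and choose the size of the cap to match, then \eqref{Warp} gives $\Rc>0$.

We have obtained a complete metric on $B=\R^4$ with a weight $\hat f$ such that $\Rc>0$. The quantity $|\nabla\hat f|^2+\hat f|\Delta\hat f|$ is bounded, since it decreases from each period to the next. By \eqref{Vertical}, the manifold $M=B\times_{\lambda\hat f}S^k$ has $\Ric>0$ for small $\lambda$. Let $p$ be a point over the center of the cap.

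\emph{Step 5: diameter growth.} Fix a late period, and measure lengths in units in which its window has the size it had in Step 2. We call the hypersurfaces $\{t\}\times Z\times S^k$ slices. If $\lambda$ is small, each slice has diameter at most $ChA$, where $A=1$ on the window.

The preceding power piece has length comparable to $1/\kappa$, and the earlier lengths decrease geometrically. Hence
\[c/\kappa\le d_p\le C/\kappa\quad\text{on the window},\qquad A\le C\kappa\,d_p\quad\text{throughout the period}.\]
Let $x,x'\in\partial B_p(r)$, and suppose that the slice $\mathcal S$ through $x$ is not later than the slice through $x'$. A minimal geodesic from $p$ to $x'$ crosses $\mathcal S$, so $d(x',\mathcal S)\le\diam\mathcal S$. Thus $d(x,x')\le2\diam\mathcal S\le Ch\kappa r$. We conclude that
\begin{equation}\label{Diam}
\limsup_{r\to\infty}\frac{\diam\partial B_p(r)}r\le C_2h^{2-n}.
\end{equation}

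\emph{Step 6: essential loops.} Keep the same units, and let $\mathcal S_0$ be the slice $t=-1$ of the window. All its points are at the same distance from the last slice of the preceding window, and that slice has diameter at most $Ch/\Theta$. So if $d_0=\max_{\mathcal S_0}d_p$, then
\[d_p\ge d_0-Ch/\Theta\quad\text{on }\mathcal S_0.\]
Since $\Theta\ge3^{h^4}$, we have $h/\Theta=o(\kappa)$.

Lift $\gamma$ horizontally to $M$, and join its ends to $p$ by minimal geodesics. The resulting loop lies in $\overline{B_p(r)}$, where $r=d_0+\ell\le C/\kappa$. The two added geodesics lie in $\{d_p\le d_0\}$, so they miss the compact hypersurface $\Sigma\times S^k$. The loop therefore meets this hypersurface exactly once, transversally. By invariance of the mod $2$ intersection number, it is not nullhomotopic in the complement of $\partial\Sigma\times S^k$.

By \eqref{Gain}, on $\partial\Sigma\times S^k$ we have
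\[d_p\ge r+c\kappa-o(\kappa)\ge(1+c'\kappa^2)r.\]
Hence $G(p,r,(1+c'\kappa^2)r)\ne0$. This statement is invariant under scaling, so it holds for one radius $r_j$ in each late period.

Given a small $s$, choose $h$ with $C_2h^{2-n}=s/2$. Then \eqref{Diam} is the required diameter bound, and $c'\kappa^2=c'C_1^2h^{-2(n-1)}=c_ns^{2(n-1)/(n-2)}$.
\end{proof}

\end{document}
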